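\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mF}{\mathcal{F}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\orb}{\mathcal{O}_{\mF}G}
\newcommand{\ucd}{\underline{\mathrm{cd}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\sing}{\mathrm{sing}}

\title[Bredon dimension and compact supports]{A short proof of the compact support formula for Bredon cohomological dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a cocompact classifying space for proper actions of a group $G$. Degrijse and Mart\'inez-P\'erez showed that the Bredon cohomological dimension of $G$ is the top degree in which some pair $(X^K,X^K_\sing)$ has non-zero cohomology with compact support. We give a short, elementary proof of this theorem by transposing a chain homotopy. As an application we recover their formula for simple complexes of finite groups.
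\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a discrete group and let $\mF$ be its family of finite subgroups. A $G$-CW-complex $X$ is called proper if its stabilizers lie in $\mF$, and cocompact if it has finitely many orbits of cells. It is a model for $\underline{E}G$ if it is proper and $X^K$ is contractible for all $K\in\mF$. The least dimension of such a model lies between the Bredon cohomological dimension $\ucd(G)$ and $\max\{3,\ucd(G)\}$ (see \cite{LM}), which is the main reason for wanting to compute $\ucd(G)$.

Suppose that $X$ is a cocompact model for $\underline{E}G$. For virtually torsion-free $G$, the top degree of the compactly supported cohomology $\rH^*_c(X)$ is the virtual cohomological dimension (see \cite[Ch.~VIII]{Brown}). By examples of Leary and Petrosyan \cite{LP}, this number can be smaller than $\ucd(G)$. To obtain $\ucd(G)$ one has to take all fixed point sets into account, as in the following theorem of Degrijse and Mart\'inez-P\'erez \cite[Th.~1.1]{DMP}.

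\begin{theorem}\label{th: intro}{\rm[Cor.~\ref{cor: main}]}
If $X$ is a cocompact model for $\underline{E}G$, then
\[ \ucd(G)=\max\{n\in\N \mid \rH^n_c(X^K,X^K_\sing)\neq 0 \text{ for some } K\in\mF\}, \]
where $X^K_\sing$ is the set of points whose stabilizer strictly contains $K$.
\end{theorem}

The proof in \cite{DMP} is a search for coefficient modules that detect $\ucd(G)$. It passes from arbitrary modules to free ones, and from these to certain quotients $Q_K$, using free covers, a long exact sequence and a minimal choice of $K$. The cohomology with coefficients in $Q_K$ is then computed in \cite[Th.~2.4]{DMP} by means of an auxiliary category of subgroups and two restricted Hom functors on its modules. Petrosyan and Prytu{\l}a \cite[Section~2]{PP2} extended the reduction to other families and showed that it suffices to let $K$ run through the cell stabilizers. Their proof of the formula relies on \cite[Th.~2.4]{DMP} for the computation.

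In this note we give a proof that needs neither the reduction nor the computation. Each side of the formula is less than $m$ exactly when a certain complex has a contracting homotopy in degrees $\geq m$, and the two complexes have the same basis, namely the cells of $X$. One passes between them by transposing a matrix and keeping only the entries that link cells with equal stabilizers. What is discarded is nilpotent, so a contraction can be carried across in either direction. The argument does not use that the fixed point sets are contractible (see Theorem~\ref{th: main}), and the refinement of Petrosyan and Prytu{\l}a comes with it.

The ingredients are classical. The finiteness argument that allows us to transpose is the one behind \cite[Ch.~VIII, Lemma~7.4]{Brown}. Keeping the entries with equal stabilizers is the matrix form of L\"uck's splitting functors \cite[Section~9]{Luck}. That a complex of triangular matrices is contractible when its diagonal part is contractible is a familiar principle, used for instance by Ranicki and Weiss \cite{RW}. Our contribution is the observation that these ideas prove Theorem~\ref{th: intro} directly.

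The same point of view gives a quick proof of the principal application in \cite{DMP}, together with the simplified form found in \cite[Section~3]{PP1}. The notation is explained in Section~3.

\begin{theorem}{\rm[Th.~\ref{th: complex}]}
Let $G$ be the fundamental group of a strictly developable simple complex of finite groups over a finite poset $\mQ$, whose development is a model for $\underline{E}G$. Then
\[ \ucd(G)=\max\{n\in\N \mid \rH^n(Y_{\Omega_J},Y_{>\Omega_J})\neq 0 \text{ for some } J\in\mQ\}, \]
and the same holds with $\{J\}$ in place of $\Omega_J$.
\end{theorem}

\section{Bredon cohomological dimension}

We begin by fixing notation; see \cite[Section~9]{Luck} for background. The orbit category $\orb$ consists of the $G$-sets $G/K$ with $K\in\mF$ and the $G$-maps between them. An $\orb$-module is a contravariant functor from $\orb$ to abelian groups. A proper $G$-CW-complex $X$ gives a chain complex of $\orb$-modules $C_*(X^-)\colon G/K\mapsto C_*(X^K)$, and its Bredon cohomology $\rH^*_\mF(X,M)$ is the cohomology of $\mathrm{Hom}_{\orb}(C_*(X^-),M)$. When $X$ is a model for $\underline{E}G$, this chain complex is a free resolution of the constant module $\underline{\Z}$. Hence in that case the projective dimension $\ucd(G)$ of $\underline{\Z}$ is given by
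\begin{equation}\label{eq: cd}
\ucd(G)=\sup\{n\in\N \mid \rH^n_\mF(X,M)\neq 0 \text{ for some } M\}.
\end{equation}
For $K\in\mF$, the group $\rH^*_c(X^K,X^K_\sing)$ is the cohomology of the complex $C^*_c(X^K,X^K_\sing)$ of finitely supported integral cellular cochains on $X^K$ that vanish on $X^K_\sing$.

We will prove the following.

\begin{theorem}\label{th: main}
Let $X$ be a cocompact proper $G$-CW-complex. For every integer $m\geq 0$ the following are equivalent.
\begin{itemize}
\item[(a)] $\rH^p_\mF(X,M)=0$ for all $p\geq m$ and all $\orb$-modules $M$.
\item[(b)] $\rH^p_c(X^K,X^K_\sing)=0$ for all $p\geq m$ and all $K\in\mF$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor: main}
If $X$ is a cocompact model for $\underline{E}G$, then
\[ \ucd(G)=\max\{n\in\N \mid \rH^n_c(X^K,X^K_\sing)\neq 0 \text{ for some } K\in\mF\}. \]
Only cell stabilizers $K$ contribute to the maximum.
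\end{corollary}

\begin{proof}
By (\ref{eq: cd}), condition (a) says that $\ucd(G)<m$. So (b) holds for $m=\ucd(G)+1$ and fails for $m=\ucd(G)$. If $K$ is not a cell stabilizer, then $X^K=X^K_\sing$.
\end{proof}

We now turn to the proof of Theorem~\ref{th: main}. An element of $G$ that preserves a cell fixes it pointwise, so we may orient the cells of $X$ invariantly. Then $C=\bigoplus_p C_p(X)$ is free abelian on the cells, and $G$ permutes this basis. We write $C_p$ for $C_p(X)$, $G_\sigma$ for the stabilizer of a cell $\sigma$, and $\langle c,\tau\rangle$ for the coefficient of a cell $\tau$ in $c\in C$. Let $D_K$ be the span of the cells with stabilizer exactly $K$, so that $C=\bigoplus_{K\in\mF}D_K$.

\begin{definition}
A $G$-homomorphism $a\colon C\to C$ is \emph{admissible} if $\langle a\sigma,\tau\rangle\neq 0$ implies $G_\sigma\subseteq G_\tau$, and \emph{diagonal} if it implies $G_\sigma=G_\tau$. For admissible $a$ and a cell $\tau$ we set
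\[ a^\dagger\tau=\sum_{\sigma\,:\,G_\sigma=G_\tau}\langle a\sigma,\tau\rangle\,\sigma. \]
\end{definition}

In other words, a $G$-homomorphism is admissible if it preserves every $C_*(X^K)$, and diagonal if it preserves every $D_K$. The admissible maps form a ring, which contains the boundary map $\partial$. \emph{Admissible maps $C_p\to C_q$ are the same as morphisms of $\orb$-modules $C_p(X^-)\to C_q(X^-)$.} Indeed, all structure maps of these modules are restrictions of translations by elements of $G$, so an admissible map restricts to a morphism. Conversely, naturality for the maps $G/1\to G/K$ shows that the value of a morphism at $G/1$ is equivariant and restricts to its value at each $G/K$.

\begin{lemma}\label{lem: dagger}
Let $a$ and $b$ be admissible.
\begin{itemize}
\item[(1)] The sum defining $a^\dagger\tau$ is finite, and $a^\dagger$ is a diagonal $G$-homomorphism. If $a$ is diagonal, then $a^{\dagger\dagger}=a$.
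\item[(2)] The operation $\dagger$ is additive, $1^\dagger=1$ and $(ab)^\dagger=b^\dagger a^\dagger$.
\item[(3)] If $a$ preserves degrees and $a^\dagger$ vanishes on $C_p$, then $a$ is nilpotent on $C_p$.
\item[(4)] For $\delta=\partial^\dagger$, the complex $(D_K,\delta)$ is $C^*_c(X^K,X^K_\sing)$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $\sigma_1,\dots,\sigma_r$ represent the orbits of cells. If $\tau$ occurs in $a(g\sigma_i)$, then $g^{-1}\tau$ is one of the finitely many cells occurring in $a\sigma_i$. Since $G_\tau$ is finite, this leaves finitely many possibilities for $g$. The other assertions are immediate from the definition.

(2) We have $\langle ab\sigma,\tau\rangle=\sum_\rho\langle b\sigma,\rho\rangle\langle a\rho,\tau\rangle$, and each non-zero term has $G_\sigma\subseteq G_\rho\subseteq G_\tau$. If $G_\sigma=G_\tau$, all three groups agree, so the sum equals $\langle b^\dagger a^\dagger\tau,\sigma\rangle$. The rest is clear.

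(3) The hypothesis says that $a$ sends each $p$-cell to a combination of $p$-cells with strictly larger stabilizers. The orders of the stabilizers are bounded because $X$ is cocompact.

(4) Identifying cells with their indicator cochains identifies $D_K$ with $C^*_c(X^K,X^K_\sing)$. The coboundary of a cell $\tau\in D_K$ is then $\sum\langle\partial\sigma,\tau\rangle\sigma$, summed over the cells $\sigma$ of $X^K$. Each non-zero term has $K\subseteq G_\sigma\subseteq G_\tau=K$, so this sum is $\partial^\dagger\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th: main}]
In each direction we build a homotopy by downward induction on $p=\dim X,\dots,m$. It is taken to be zero in the degrees where the induction does not define it.

(a)$\Rightarrow$(b). We construct an admissible map $h$ of degree $1$ such that
\begin{equation}\label{eq: h}
\partial h+h\partial=1 \quad\text{on } C_p \text{ for all } p\geq m.
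\end{equation}
Suppose that $h$ is defined in degrees $\geq p$ and that the identity holds on $C_{p+1}$. There we have $(1-\partial h)\partial=\partial(1-h\partial)=\partial\partial h=0$. So $1-\partial h\colon C_p\to C_p$ is a Bredon $p$-cocycle with coefficients in $M=C_p(X^-)$. By (a) it equals $h'\partial$ for some admissible $h'\colon C_{p-1}\to C_p$, and we put $h=h'$ on $C_{p-1}$. This proves (\ref{eq: h}).

Applying $\dagger$ gives $h^\dagger\delta+\delta h^\dagger=1$ in degrees $\geq m$. As $h^\dagger$ preserves each $D_K$, condition (b) follows from Lemma~\ref{lem: dagger}(4).

(b)$\Rightarrow$(a). We construct a diagonal map $s$ of degree $-1$ such that
\begin{equation}\label{eq: s}
\delta s+s\delta=1 \quad\text{on } C_p \text{ for all } p\geq m.
\end{equation}
Suppose that $s$ is defined in degrees $>p$ and that the identity holds on $C_{p+1}$. Choose a cell $\sigma$ in each orbit of $p$-cells, and put $K=G_\sigma$. The element $\sigma-s\delta\sigma$ of $D_K$ is a cocycle, since $\delta(\sigma-s\delta\sigma)=(1-\delta s)\delta\sigma=s\delta\delta\sigma=0$. By (b) it equals $\delta u$ for some $u\in D_K\cap C_{p-1}$. Since $K$ acts trivially on $D_K$, we may define $s(g\sigma)=gu$ for all $g\in G$. This extends $s$ to $C_p$ as a diagonal map and proves (\ref{eq: s}).

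Now let $\varphi=1-\partial s^\dagger-s^\dagger\partial$. Since $s^\dagger$ is admissible, $\varphi$ is a chain endomorphism of $C_*(X^-)$ homotopic to the identity, so it induces the identity on $\rH^p_\mF(X,M)$. On the other hand, for $p\geq m$ the map $\varphi^\dagger=1-s\delta-\delta s$ vanishes on $C_p$, so $\varphi$ is nilpotent on $C_p$ by Lemma~\ref{lem: dagger}(3). The identity map of $\rH^p_\mF(X,M)$ is therefore nilpotent, and this group is zero.
\end{proof}

\section{Simple complexes of finite groups}

We follow the conventions of \cite[Section~3]{DMP}; the general theory is in \cite[Ch.~II.12]{BH}. Let $\mQ$ be a finite poset and let $G$ be the fundamental group of a strictly developable simple complex of finite groups over $\mQ$. Its local groups are finite subgroups $P_J$ of $G$, for $J\in\mQ$, with $P_J\subsetneq P_T$ whenever $J<T$. The development $X$ is the simplicial complex whose simplices are the chains
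\begin{equation}\label{eq: simplex}
(gP_{J_0},J_0)<\dots<(gP_{J_p},J_p), \qquad g\in G,\quad J_0<\dots<J_p.
\end{equation}
The simplex (\ref{eq: simplex}) has stabilizer $gP_{J_0}g^{-1}$, and $X$ is proper and cocompact.

Put $Y=|\mQ|$. For $\Omega\subseteq\mQ$, let $Y_\Omega$ (resp.\ $Y_{>\Omega}$) be the full subcomplex of $Y$ on the elements that are $\geq U$ (resp.\ $>U$) for some $U\in\Omega$. We abbreviate $\{J\}$ to $J$ in this notation, and we set $\Omega_J=\{U\in\mQ\mid P_U=P_J\}$.

\begin{theorem}\label{th: complex}
If the development $X$ is a model for $\underline{E}G$, then
\begin{align*}
\ucd(G)&=\max\{n\in\N\mid \rH^n(Y_J,Y_{>J})\neq0\text{ for some }J\in\mQ\}\\
&=\max\{n\in\N\mid \rH^n(Y_{\Omega_J},Y_{>\Omega_J})\neq0\text{ for some }J\in\mQ\}.
\end{align*}
\end{theorem}

\begin{proof}
Deleting the least vertex of (\ref{eq: simplex}) strictly enlarges the stabilizer, while deleting any other vertex does not change it. So $(C,\delta)$ is the direct sum, over the vertices $(gP_J,J)$ of $X$, of the subcomplexes spanned by the simplices with that least vertex. These simplices correspond to the chains in $\mQ$ starting at $J$, and the summand is $C^*(Y_J,Y_{>J})$. By Lemma~\ref{lem: dagger}(4),
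\[ \bigoplus_{K\in\mF}\rH^n_c(X^K,X^K_\sing)\cong\bigoplus_{J\in\mQ}\ \bigoplus_{G/P_J}\rH^n(Y_J,Y_{>J}), \]
and Corollary~\ref{cor: main} gives the first equality.

No two distinct elements of $\Omega_J$ are comparable. Hence the simplices of $Y_{\Omega_J}$ outside $Y_{>\Omega_J}$ are those whose least vertex is in $\Omega_J$. Sorting them by least vertex gives $C^*(Y_{\Omega_J},Y_{>\Omega_J})=\bigoplus_{U\in\Omega_J}C^*(Y_U,Y_{>U})$, and the second equality follows.
\end{proof}

If the complex of groups is non-positively curved and $Y$ is simply connected, then it is strictly developable and $G$ acts isometrically on the complete CAT(0)-space $X$ \cite[Th.~II.12.28]{BH}. Fixed point sets of finite subgroups are then non-empty and convex \cite[Cor.~II.2.8]{BH}, so $X$ is a model for $\underline{E}G$. Thus Theorem~\ref{th: complex} includes \cite[Th.~1.2]{DMP}.

\end{document}
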